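# A short potential-theoretic proof of the Ekholm–White–Wienholtz theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekholm, White and Wienholtz proved that a minimal surface in $\mathbb R^N$ bounded by a simple closed curve of total curvature at most $4\pi$ is embedded up to the boundary, and they determined its possible densities at boundary points. We prove the full theorem, for nonsmooth curves and all topological types, from Green's formula for $\log|F-p|$. The proof uses no monotonicity formula, no varifolds and no classification of tangent cones.

## 1. The theorem, earlier proofs, and what is new

Let $\Gamma\subset\mathbb R^N$ be a simple closed curve. Its *total curvature* $\kappa$ is the supremum, over inscribed polygons, of the sum of the exterior angles. If $\kappa<\infty$, then $\Gamma$ has one-sided unit tangents $T_-$ and $T_+$ at each point (§2). The *exterior angle* there is $\theta=\angle(T_-,T_+)\in[0,\pi]$.

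Let $\Sigma$ be a compact surface with boundary, equipped with a conformal structure and not necessarily orientable. As in [EWW], a *minimal surface with boundary $\Gamma$* is a continuous map $F:\Sigma\to\mathbb R^N$ that sends $\partial\Sigma$ homeomorphically onto $\Gamma$ and is a possibly branched conformal harmonic immersion of the interior $\Sigma^\circ$. In a conformal coordinate $z=x+iy$,
$$\Delta F=0,\qquad F_x\cdot F_y=0,\qquad |F_x|=|F_y|=:\lambda,\qquad dA=\lambda^2\,dx\,dy .$$
The zeros of $\lambda$ are isolated and are called *branch points*. The surface $\Sigma$ is connected, because $F$ would be constant on a closed component. Put
$$\Theta_\varepsilon(p)=\frac{1}{\pi\varepsilon^2}\int_{|F-p|<\varepsilon}dA,\qquad \Theta(p)=\lim_{\varepsilon\to0}\Theta_\varepsilon(p).$$

**Theorem [EWW].** *Suppose $\kappa\le4\pi$.*

* **(a)** *$F$ is injective on all of $\Sigma$ and has no interior branch points.*
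* **(b)** *At a point $p\in\Gamma$ with exterior angle $\theta$, the density $\Theta(p)$ exists and equals $\frac12-\frac\theta{2\pi}$ or $\frac12+\frac\theta{2\pi}$.*
* **(c)** *If $\theta=\pi$, then $\Theta(p)=0$ unless $\Gamma$ lies in a plane.*

### Earlier proofs

The proof in [EWW] bounds $2\pi\Theta(p)$ by the length of the radial projection of $\Gamma$ from $p$, an estimate first found by Gromov [Gr, 8.2.A]. It then bounds this length by $\kappa$. The first bound comes from a monotonicity formula for the union of the surface and an exterior cone, extended to rectifiable boundaries by approximation.

The boundary assertions need more machinery. One takes a varifold tangent cone and applies the Allard–Almgren structure theorem [AA] to its link. One must then identify the resulting geodesic network as a single arc together with great circles.

The accounts of White [W, Theorem 10] and Brendle [B, §4] prove the interior statement for smooth curves. Petrunin and Stadler [PS] treat area-minimizing discs spanning polygons, and Stadler [S] treats discs in CAT(0) spaces. For regular boundaries, Choe and Gulliver [CG1; CG2, Theorem 1] obtain the density bound directly from the divergence theorem. I know of no proof of the full statement other than the original one.

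### What is new

For interior points and smooth $\Gamma$, our argument is essentially that of Choe and Gulliver, and we use their truncation of the logarithm. The simplification concerns the rest of the theorem.

1. **One inequality replaces the monotonicity formula, the exterior cone and their approximation.** Proposition 3 is Green's formula with a test function. It treats rough boundaries, and points on or off $\Gamma$, at once.
2. **Embeddedness at the boundary needs no local analysis there.** The continuity of one flux integral excludes interior and boundary double points together (§4). No density is computed.
3. **A linear ODE replaces the theory of tangent cones.** After reflection, the boundary density is read off from an atom of $\Delta\log|F-p|$. Rescalings of the map $F$ then have a limit $e^{\alpha t}\eta(\varphi)$ with $\eta''+\alpha^2\eta=0$ (§5). This limit is a single sector, so no network arises.

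Beyond basic measure theory, we use only textbook facts: properties of harmonic and subharmonic functions, the Poincaré inequality on a rectangle, the argument principle and the Jordan curve theorem.

## 2. The curve

This section contains known facts, with proofs for completeness. Consider an inscribed polygon with vertices $a_i$, $i\in\mathbb Z/n$, and edge directions $T_i=(a_{i+1}-a_i)/|a_{i+1}-a_i|$. Then
$$\sum|T_i-T_{i-1}|\le\sum\angle(T_{i-1},T_i)\le\kappa .$$
Summing by parts, as in Chakerian [C], the length of the polygon is
$$\sum(a_{i+1}-a_i)\cdot T_i=\sum a_i\cdot(T_{i-1}-T_i)\le\kappa\max_{a\in\Gamma}|a|.$$
So $\Gamma$ is rectifiable, and it has a unit tangent $T$ almost everywhere with respect to arclength $s$. As the mesh tends to $0$, the edge directions converge to $T$ wherever $T$ exists. Hence $T$ has variation at most $\kappa$ on that set. It therefore has one-sided limits $T_\pm$ everywhere, and these are the one-sided derivatives of the arclength parametrization.

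For $p\in\mathbb R^N$, define a measure on $\Gamma$ by
$$d\ell_p(a)=\frac{|(a-p)\wedge T|}{|a-p|^2}\,ds .$$
It has no atoms. Its total mass $|\ell_p|$ is the length of the radial projection $a\mapsto(a-p)/|a-p|$ of $\Gamma\setminus\{p\}$.

**Lemma 1.** *If $p\notin\Gamma$, then $|\ell_p|\le\kappa$. If $p\in\Gamma$ has exterior angle $\theta$, then $|\ell_p|\le\kappa-\pi-\theta$.*

*Proof* (adapted from [PS, Proposition 3]). Take $p=0$. If $a_i,a_{i+1}\ne0$, the exterior angle theorem for the triangle $0\,a_i\,a_{i+1}$ gives
$$\angle(a_i,a_{i+1})=\angle(a_i,T_i)-\angle(a_{i+1},T_i).$$
The triangle inequality for angles gives
$$\angle(a_i,T_i)-\angle(a_i,T_{i-1})\le\angle(T_{i-1},T_i).$$
If $p\notin\Gamma$, summing yields $\sum\angle(a_i,a_{i+1})\le\kappa$.

If $p\in\Gamma$, choose $a_0=0$. Then $\angle(a_1,T_0)=0$ and $\angle(a_{n-1},T_{n-1})=\pi$, so
$$\sum_{i=1}^{n-2}\angle(a_i,a_{i+1})\le\sum_{i=1}^{n-1}\angle(T_{i-1},T_i)-\pi\le\kappa-\angle(T_{n-1},T_0)-\pi .$$
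In both cases, let the mesh tend to $0$. ∎

## 3. Green's formula

Fix $p\in\mathbb R^N$ and translate so that $p=0$. Where $F\neq0$, write $F=e^u\omega$ with $u=\log|F|$ and $|\omega|=1$. Harmonicity and conformality give
$$\tfrac12\Delta u=\frac{\lambda^2}{|F|^2}-|\nabla u|^2,\qquad \frac{\lambda^2}{|F|^2}=u_x^2+|\omega_x|^2=u_y^2+|\omega_y|^2 .$$
Therefore
$$\tfrac12\Delta u=|\omega_x|^2-u_y^2=|\omega_y|^2-u_x^2=\frac{\lambda^2|F^\perp|^2}{|F|^4}\ge0. \tag{1}$$
Here $F^\perp$ is the component of $F$ normal to the surface, and the last expression is read as $0$ where $\lambda=0$.

Call $F$ *planar* if its image lies in a plane.

**Lemma 2.** *If $\Delta u$ vanishes on a nonempty open set, then $F$ is planar.*

*Proof.* On some disc we have $\lambda\ne0$, $F\ne0$ and $F^\perp=0$. There $F=fF_z+\bar fF_{\bar z}$, with $f$ smooth and nowhere zero. Applying $\partial_z$ and using $F_{z\bar z}=0$ shows that $F_{zz}$ has no normal component. So the second fundamental form vanishes, and the disc is mapped into a plane. By analyticity, so is $\Sigma$. ∎

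For $\varepsilon>0$ define
$$u_\varepsilon=\begin{cases}u,&|F|\ge\varepsilon,\\[2pt] \log\varepsilon+\dfrac{|F|^2-\varepsilon^2}{2\varepsilon^2},&|F|\le\varepsilon.\end{cases}$$
These functions are continuous on $\Sigma$ and decrease to $u$ as $\varepsilon\downarrow0$. In $\Sigma^\circ$, the gradient $\nabla u_\varepsilon=F\cdot\nabla F/\max(|F|,\varepsilon)^2$ is locally Lipschitz, and
$$\Delta u_\varepsilon=2\lambda^2/\varepsilon^2\ \text{ on }\{|F|<\varepsilon\},\qquad \Delta u_\varepsilon=\Delta u\ \text{ on }\{|F|>\varepsilon\}. \tag{2}$$
The set $\{|F|=\varepsilon\}$ has measure zero, since $|F|^2$ is analytic and nonconstant. By (1) and (2), $u_\varepsilon$ is subharmonic.

The measure $\Delta f\,dx\,dy$ does not depend on the conformal coordinate, and we omit $dx\,dy$ from integrals. By the uniformization of annuli, a neighbourhood of $\partial\Sigma$ is conformally a flat collar
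$$(x,y)\in(\mathbb R/2\pi\mathbb Z)\times[0,h).$$
We identify $\partial\Sigma$ with $\Gamma$, oriented by increasing $x$.

**Proposition 3.** *The function $\Delta u_\varepsilon$ is integrable on $\Sigma$. If $\zeta$ is smooth on $\Sigma$ and $\zeta_y=0$ along $\partial\Sigma$, then*
$$\left|\int_\Sigma(\zeta\,\Delta u_\varepsilon-u_\varepsilon\,\Delta\zeta)\right|\le\int_{\partial\Sigma}|\zeta|\,d\ell_p. \tag{3}$$

*Proof.* Put $B=\zeta F/\max(|F|,\varepsilon)^2$, which is continuous on $\Sigma$. Let $\Sigma_y$ be $\Sigma$ with the part of the collar below height $y$ removed. Green's formula gives
$$\int_{\Sigma_y}(\zeta\,\Delta u_\varepsilon-u_\varepsilon\,\Delta\zeta)=\int_0^{2\pi}(u_\varepsilon\zeta_y-B\cdot F_y)(x,y)\,dx .$$
The term $u_\varepsilon\zeta_y$ tends to $0$ uniformly as $y\to0$. By conformality, $(B\cdot F_x)^2+(B\cdot F_y)^2\le\lambda^2|B|^2$, that is,
$$|B\cdot F_y|\le|B\wedge F_x|.$$

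Let $P_y$ be the Poisson kernel of the half-cylinder, which is a positive approximate identity. The harmonic function $F-P_y*F(\cdot,0)$ vanishes continuously on $y=0$. By Schwarz reflection it is smooth there, so its $x$-derivative is $O(y)$. The derivative of $F(\cdot,0)$ is the measure $T\,ds$. Hence
$$F_x(x,y)=\int P_y(x-\xi)\,T(\xi)\,ds(\xi)+O(y),$$
and so
$$\int_0^{2\pi}|B\wedge F_x|\,dx\le\int\!\left(\int_0^{2\pi}P_y(x-\xi)\,|B(x,y)\wedge T(\xi)|\,dx\right)ds(\xi)+O(y).$$
As $y\to0$, the right side tends to $\int_{\partial\Sigma}|B\wedge T|\,ds\le\int_{\partial\Sigma}|\zeta|\,d\ell_p$.

The case $\zeta=1$ shows that the nonnegative function $\Delta u_\varepsilon$ is integrable. Letting $y\to0$ for general $\zeta$ now gives (3). ∎

By (2), the case $\zeta=1$ reads
$$\int_\Sigma\Delta u_\varepsilon=2\pi\Theta_\varepsilon(p)+\int_{|F|>\varepsilon}\Delta u\ \le\ |\ell_p|. \tag{4}$$

## 4. Embeddedness: proof of (a)

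**Suppose $F$ is not planar.** For each $q\in\mathbb R^N$, the function $\log|F-q|$ is a decreasing limit of subharmonic functions. Its distributional Laplacian is therefore a positive measure $\mu_q$ on $\Sigma^\circ$, the weak limit of their Laplacians. By (4) and Lemma 1,
$$\mu_q(\Sigma^\circ)\le4\pi\qquad\text{for every }q. \tag{5}$$

If $F-q=O(|z|^k)$ in an interior coordinate, then $\log|F-q|-k\log|z|$ is subharmonic and bounded above on a punctured disc. It extends subharmonically, so $\mu_q(\{0\})\ge2\pi k$. Thus every interior preimage of $q$ carries mass at least $2\pi$, and at least $4\pi$ if it is a branch point. In particular, there are finitely many interior preimages.

Let $z_1\in\Sigma^\circ$ and $p=F(z_1)$. Choose a closed disc $K\subset\Sigma^\circ$ about $z_1$ that contains no other preimage of $p$. By Lemma 2, $\mu_p(K\setminus\{z_1\})>0$. Hence $\mu_p(K)>2\pi$, and by (5) the point $z_1$ is not a branch point.

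For $q$ near $p$, the mass $\mu_q(K)$ is the flux of $\nabla\log|F-q|$ through $\partial K$, which is continuous in $q$. So $\mu_q(K)>2\pi$ for all $q$ in a neighbourhood of $p$. By (5), no such $q$ has a preimage in $\Sigma^\circ\setminus K$. By continuity, $p$ has no preimage in $\Sigma\setminus K$, including on the boundary.

Thus no interior point shares its image with another point of $\Sigma$. Since $F$ is injective on $\partial\Sigma$, it is injective.

**Suppose $F$ is planar,** with values in $\mathbb C$. Conformality says that the holomorphic functions $F_z$ and $\overline{F_{\bar z}}$ have product zero. So $F$ is holomorphic or antiholomorphic in each connected chart, and we may orient $\Sigma$ to make it holomorphic.

By the argument principle, the number of preimages of $q\notin\Gamma$, counted with multiplicity, is the winding number of $\Gamma$ about $q$. This is $0$ outside $\Gamma$ and $1$ inside. The open set $F(\Sigma^\circ)$ misses the outside of $\Gamma$, so it also misses $\Gamma$, which is the boundary of the outside. Hence $F$ is injective and unbranched. ∎

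## 5. Boundary density: proof of (b) and (c)

Let $p=0\in\Gamma$. Translate and scale the collar coordinate so that $F(0)=0$ and the upper half $D^+=D\cap\{y\ge0\}$ of the unit disc $D$ lies in the collar. By (a), $F$ vanishes only at $z=0$.

We show that $\Theta(p)$ exists and that $\cos(2\pi\Theta(p))=-\cos\theta$. The idea of reading a cone angle from an atom of a Laplacian is familiar from the theory of surfaces of bounded curvature [R].

**Step 1. The density is an atom.** Extend $u$ and $u_\varepsilon$ to $D$ as even functions of $y$. Let $\nu$ be the sum of the measure $\Delta u\,dx\,dy+\ell_p$ on $D^+$ and its mirror image. It has no atoms, and it is finite by (4) and Lemma 1.

For $\zeta\in C_c^\infty(D)$, apply (2) and (3) to $\zeta^*(z)=\zeta(z)+\zeta(\bar z)$, extended by zero from $D^+$ to $\Sigma$. This gives
$$\left|\int_Du_\varepsilon\,\Delta\zeta-\frac2{\varepsilon^2}\int_{|F|<\varepsilon}\zeta^*\,dA\right|\le\int_D|\zeta|\,d\nu .$$
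By (4), $\Theta_\varepsilon(p)$ is bounded. Take any sequence $\varepsilon\downarrow0$ along which $2\Theta_\varepsilon(p)$ has a limit $\alpha\ge0$. The sets $\{|F|<\varepsilon\}$ shrink to $z=0$, so the second term inside the absolute value tends to $2\pi\alpha\,\zeta(0)$.

Choosing $\zeta$ with $\Delta\zeta=1$ near $0$ shows, by monotone convergence, that $u$ is integrable near $0$. We may therefore pass to the limit for every $\zeta$. By the Riesz representation theorem,
$$\Delta u=2\pi\alpha\,\delta_0+\sigma\quad\text{as distributions on }D,$$
where $\sigma$ is a signed measure with $|\sigma|\le\nu$. Since $\sigma$ has no atom, this equation determines $\alpha$ independently of the sequence. Hence $\Theta(p)$ exists and equals $\alpha/2$.

**Step 2. The remainder disappears under rescaling.** By Weyl's lemma,
$$v(z):=u(z)-\alpha\log|z|=\frac1{2\pi}\int_D\log|z-w|\,d\sigma(w)+H(z) \tag{6}$$
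almost everywhere, with $H$ harmonic in $D$. Consequently, as $\rho\to0$,
$$\frac1\rho\int_{|z|<\rho}|\nabla v|\le\int_D\left(\frac1{2\pi\rho}\int_{|z|<\rho}\frac{dx\,dy}{|z-w|}\right)d\nu(w)+O(\rho)\longrightarrow0. \tag{7}$$
The limit holds by dominated convergence: the expression in parentheses is at most $1$, its value at $w=0$, and it tends to $0$ for each $w\ne0$.

On the rectangle $Q=(-1,0)\times(0,\pi)$, consider the conformal harmonic maps
$$F_n(t,\varphi)=c_nF(e^{t-n+i\varphi})=e^{u_n}\omega_n,\qquad n\ge1,$$
where $c_n>0$ is chosen so that $u_n-\alpha t$ has mean zero on $Q$. By (7) with $\rho=e^{-n}$, and because $\nu(\{0\})=0$,
$$\int_Q|\nabla(u_n-\alpha t)|\to0,\qquad\int_Q\Delta u_n\to0. \tag{8}$$

**Step 3. The limit is a sector.** By (8) and the Poincaré inequality, $u_n\to\alpha t$ in $L^1(Q)$. The $u_n$ are subharmonic, so the sub-mean-value inequality bounds them above locally uniformly. The harmonic maps $F_n$ are thus locally uniformly bounded. A subsequence converges locally smoothly to a conformal harmonic map
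$$G=e^{\alpha t}\eta,\qquad|\eta|=1.$$
Identity (1), applied to $G$, gives $\eta_t=0$. So $\eta=\eta(\varphi)$, and $\Delta G=0$ becomes
$$\eta''+\alpha^2\eta=0.$$
In particular, $\eta$ extends smoothly to $[0,\pi]$. The function $\eta(0)\cdot\eta(\varphi)$ solves the same equation, with initial value $1$ and initial derivative $0$. Hence
$$\eta(0)\cdot\eta(\pi)=\cos\pi\alpha. \tag{9}$$

**Step 4. Its sides are tangent to $\Gamma$.** By (1), $|\partial_\varphi\omega_n|\le|\partial_tu_n|+\sqrt{\Delta u_n}$. Integrating, and using (8) and the Cauchy–Schwarz inequality, we get
$$\int_{-1}^0|\omega_n(t,\varphi)-\omega_n(t,0)|\,dt\le\alpha\varphi+o(1)\qquad(0<\varphi<\pi).$$
The vector $\omega_n(t,0)$ is the direction of the chord of $\Gamma$ from $p$ to $F(e^{t-n})$, so it tends to $T_+$. Therefore $|\eta(\varphi)-T_+|\le\alpha\varphi$, and $\eta(0)=T_+$. The same argument on the opposite side of $Q$ gives $\eta(\pi)=-T_-$. By (9),
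$$\cos\pi\alpha=-\cos\theta .$$

**Conclusion.** The nonnegative number $\pi\alpha=2\pi\Theta(p)$ is therefore one of
$$\pi-\theta\ \le\ \pi+\theta\ \le\ 3\pi-\theta\ \le\ \cdots$$

If $F$ is planar, injectivity gives $\Theta(p)\le1$. So $2\pi\Theta(p)=\pi\pm\theta$.

If $F$ is not planar, let $\varepsilon\to0$ in (4). Lemmas 1 and 2 give
$$2\pi\Theta(p)\le|\ell_p|-\int_{\Sigma^\circ}\Delta u<3\pi-\theta .$$
Again $2\pi\Theta(p)=\pi\pm\theta$. When $\theta=\pi$, the strict inequality also excludes $\pi+\theta=2\pi$, so $\Theta(p)=0$. This proves (b) and (c), and completes the proof of the theorem. ∎

## 6. A supplement for smooth curves

For smooth $\Gamma$, [EWW, Theorem 3.2] adds that the surface is a smooth embedded manifold with boundary. As in [EWW], this addition uses the classical boundary regularity theorem: if $\Gamma$ is a regular $C^\infty$ curve, then $F$ is $C^\infty$ up to $\partial\Sigma$ [H, HT].

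Given (a), it remains to show that $dF\ne0$ on $\partial\Sigma$. In the notation of §5, we have $\theta=0$ and hence $\alpha=1$. If $dF(0)=0$, then $|F|=O(|z|^2)$, so $v\le\log|z|+C$ near $0$. But by (6), the mean of $v$ over $|z|=\rho$ is
$$\frac1{2\pi}\int_D\log\max(\rho,|w|)\,d\sigma(w)+H(0).$$
This is $o(|\log\rho|)$ by dominated convergence, since $\sigma$ has no atom at $0$. That is a contradiction.
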